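# Cheeger energies of point processes and the Röckner–Schied conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Upsilon$ be the configuration space over a metric measure space, endowed with the $L^2$-transportation distance and the law $\mu$ of a point process. We show that the Cheeger energy of $\Upsilon$ is the relaxation of the canonical energy on cylinder functions as soon as the same holds for a single particle. Over a complete Riemannian manifold, every $\mu$ with locally finite intensity is allowed.

We then settle the Sobolev-to-Lipschitz conjecture of Röckner and Schied. It is false in the generality of their assumptions, and true for both of their classes of examples. These are mixed Poisson measures, with no curvature bound, and Ruelle Gibbs measures, for which we also allow Lennard-Jones tails. As an application, we obtain Varadhan's short-time asymptotics for arbitrary Borel sets.

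## 1. Introduction

Let $(X,\mathsf d)$ be a complete separable metric space, and let $\Upsilon$ be the set of point measures on $X$ that are finite on bounded sets. A probability measure $\mu$ on $\Upsilon$ comes with two structures:

- an *analytic* one, the energy $\mathcal E$ obtained by lifting a square field from $X$ to cylinder functions;
- a *geometric* one, the $L^2$-transportation extended distance $\mathsf d_\Upsilon$ and its Cheeger energy $\mathsf{Ch}_\mu$.

Dello Schiavo and Suzuki [DS1] proved, under hypotheses on $\mu$ and on all products $X^n$, that the closure of $\mathcal E$ is $\mathsf{Ch}_\mu$ and that its intrinsic distance $\mathsf d_\mu$ is $\mathsf d_\Upsilon$. We strengthen this identification as follows.

1. $\mathsf{Ch}_\mu$ is the relaxation of $\mathcal E$ whenever the corresponding statement holds on $X$ for the intensity of $\mu$ (Thm. 4.3).
2. $\mathsf d_\mu=\mathsf d_\Upsilon$ for non-degenerate $\mu$, with no hypothesis on products or balls in $X$ (Thm. 4.8).
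3. For mixed Poisson measures over an infinitesimally Hilbertian space, $\Upsilon$ has the Sobolev-to-Lipschitz property if and only if $X$ has it (Thm. 4.11).
4. This property holds for Ruelle Gibbs measures, at every activity (Thm. 4.14).
5. It fails for a mixture of two Poisson measures on $\mathbb R^d$ (Thm. 6.1).

### 1.1. Main results

*Identification of forms.* The theorem [DS1, Thm. 5.8] assumes that the product square field on $X^n$ is the squared slope for every $n$, that all labeled marginals of $\mu$ are absolutely continuous, and that $\mathcal E$ is closable. We replace these hypotheses by the one-particle Assumption (B) below. On manifolds (B) always holds, so $\mathsf{Ch}_\mu$ is quadratic even when $\mu$ is singular and $\mathcal E$ is not closable. For Poisson measures (B) holds over every infinitesimally Hilbertian space. This includes $\mathsf{RCD}(K,\infty)$ spaces, where the hypotheses of [DS1] were left open.

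*The Sobolev-to-Lipschitz property.* Röckner and Schied [RS, Thm. 1.5] showed that a function with square field at most $1$ has a $1$-Lipschitz version, provided it has a $\mathsf d_\Upsilon$-continuous one. They conjectured that the proviso can be dropped, "at least if $\mu$ is a mixed Poisson measure". The proviso is also present in [DS1]. It was removed in [DS2] for mixed Poisson measures under lower Ricci curvature bounds. We know of no earlier result for Ruelle measures.

Our proof uses no curvature. We first obtain the Lipschitz bound for moves of finitely many particles. We then construct $\mu$-preserving resampling procedures which turn an infinite move into a finite one with high probability. The point is that squared Hellinger distances add up in the same way as squared displacements.

### 1.2. Literature and outlook

Deducing density in energy from the approximation of distance functions is the strategy of Fornasier, Savaré and Sodini [FSS] on Wasserstein spaces. Our partial matching distances are variants of those in [RS] and [FG], and Lemma 3.2 is a particle version of Lisini's theorem [Li]. For finite products, tensorization results are in [ERS] and [DS3]. Lemma 4.6 follows an idea of Creutz and Soultanis [CS]. Couplings which agree on a separating layer are classical for Gibbs fields, e.g. [BM]. Suzuki studied a distance allowing only finite moves in [Su1], and curvature bounds for $\mathrm{sine}_2$ and $\mathrm{Airy}_2$ in [Su2].

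We do not prove the Sobolev-to-Lipschitz property for log-gases, nor for forces decaying like $|x|^{-q}$ with $d+1<q\le 3d/2$. We also do not decide whether it can fail for an irreducible form.

## 2. Analytic structure

### 2.1. Base spaces

Fix $o\in X$ and set $B_r=B_r(o)$. We write $\mathrm{Lip}_{bs}$ for the Lipschitz functions with bounded support, and $\operatorname{lip}f$ for the asymptotic Lipschitz constant. The *relaxation* of a functional $Q$ is $f\mapsto\inf\liminf_nQ(f_n)$, the infimum being over sequences $f_n\to f$ in $L^2$.

Let $\sigma$ be a Borel measure on $X$, finite on bounded sets. Its Cheeger energy $\mathsf{Ch}_\sigma$ is the relaxation of $\int(\operatorname{lip}f)^2d\sigma$ on $\mathrm{Lip}_{bs}$. Relaxing the slope gives the same functional. We use the following facts [AGS, AILP, Gi].

- **(S1)** $\mathsf{Ch}_\sigma(f)=\int|Df|_\sigma^2\,d\sigma$, and there are $f_n\in\mathrm{Lip}_{bs}$ with $f_n\to f$ and $\operatorname{lip}f_n\to|Df|_\sigma$ in $L^2$. The gradient is local, and $|Df|_\sigma\le\operatorname{lip}f$ for Lipschitz $f$. If $\mathsf{Ch}_\sigma$ is quadratic, then $|Df|_\sigma^2$ polarizes to a bilinear form $\Gamma_\sigma$ obeying the chain rule.
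- **(S2)** Let $f,G,\varrho\in L^2$, with $G,\varrho\ge0$ Borel. If $|f(\alpha_1)-f(\alpha_0)|\le\int_\alpha G$ for every rectifiable curve $\alpha$ with $\int_\alpha\varrho<\infty$, then $f$ has finite energy and $|Df|_\sigma\le G$.

**Lemma 2.1** (Fuglede). *Given countably many $f\in\mathrm{Lip}_{bs}$ and Borel versions of $|Df|_\sigma$, there is a Borel $\varrho\in L^2(\sigma)$ such that $|(f\circ\alpha)'|\le|Df|_\sigma(\alpha)\,|\dot\alpha|$ a.e., for all these $f$ and all Lipschitz curves with $\int_\alpha\varrho<\infty$.*

*Proof.* For one $f$, take a rapidly converging sequence in (S1), and set
$$\varrho=|Df|_\sigma+\sum_n\big(|f_n-f|+\big|\operatorname{lip}f_n-|Df|_\sigma\big|\big).$$
Along $\alpha$, parametrized by arc length, both convergences hold in $L^1$. So the inequality $|(f_n\circ\alpha)'|\le\operatorname{lip}f_n(\alpha)$ passes to the limit. For countably many $f$, sum the functions $\varrho$ with small positive weights. ∎

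A *square field* is a pair $(\Gamma,\mathcal D)$ with the following properties. The algebra $\mathcal D\subset\mathrm{Lip}_{bs}$ is stable under composition with smooth functions of several variables vanishing at $0$. The form $\Gamma\colon\mathcal D\times\mathcal D\to L^1(\sigma)\cap L^\infty(\sigma)$ is symmetric, bilinear and non-negative, and obeys the chain rule.

**Assumption (B).** The relaxation of $\int\Gamma(f)\,d\sigma$ on $\mathcal D$ is $\mathsf{Ch}_\sigma$.

**Example 2.2.** Assumption (B) holds in the following cases.

(a) $X$ is a complete Riemannian manifold, $\mathcal D=C_c^\infty$, $\Gamma(f)=|\nabla f|^2$, and $\sigma$ is arbitrary. This follows by mollification, cf. [LP].

(b) $\mathcal D=\mathrm{Lip}_{bs}$, $\Gamma(f)$ is $\mathsf m$-a.e. the squared slope, and $\sigma\ll\mathsf m$.

(c) $\mathsf{Ch}_{\mathsf m}$ is quadratic, $(\Gamma,\mathcal D)=(\Gamma_{\mathsf m},\mathrm{Lip}_{bs})$, and $\sigma\le C_r\mathsf m$ on each $B_r$. Indeed, $|Df|_\sigma\le|Df|_{\mathsf m}\le\operatorname{lip}f$.

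### 2.2. Configuration spaces

Write $f^\star\gamma=\int f\,d\gamma$. The vague topology $\tau$ on $\Upsilon$ is Polish, and is generated by the $f^\star$ with $f\in\mathrm{Lip}_{bs}$. From now on $\mu$ is a Borel probability measure on $\Upsilon$ whose intensity $\sigma=\int\gamma\,d\mu(\gamma)$ is finite on bounded sets, and (B) holds for this $\sigma$.

A *cylinder function* is $u=F(\mathbf f^\star)$, with $\mathbf f\in\mathcal D^k$ and $F\in C_b^\infty(\mathbb R^k)$. Set
$$\Gamma^\Upsilon(u)=\sum_{j,l}(\partial_jF\,\partial_lF)(\mathbf f^\star)\,\Gamma(f_j,f_l)^\star,\qquad\mathcal E(u)=\int\Gamma^\Upsilon(u)\,d\mu .$$
All representations of $u$ compete in the relaxation of $\mathcal E$, so we need not assume that $\mathcal E$ is well defined on $\mu$-classes.

Let $\mathcal G$ be the closure in $L^2(\mu)\times L^2(\mu)$ of the set of pairs $(u,G)$ with $u$ cylinder and $G\ge\Gamma^\Upsilon(u)^{1/2}$.

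**Lemma 2.3.**

(i) *$\mathcal G$ is weakly closed, and stable under increasing $G$. The relaxation of $\mathcal E$ at $u$ is $\inf\{\int G^2d\mu:(u,G)\in\mathcal G\}$.*

(ii) *If $(u_j,G_j)\in\mathcal G$ and $\Phi$ is smooth with bounded gradient, then $\big(\Phi(\mathbf u),\sum_j|\partial_j\Phi(\mathbf u)|G_j\big)\in\mathcal G$. In particular, $\{u:(u,1)\in\mathcal G\}$ is a lattice.*

(iii) *$\mathsf{Ch}_\sigma$ is quadratic, and $\mathcal G$ does not change if $(\Gamma,\mathcal D)$ is replaced by $(\Gamma_\sigma,\mathrm{Lip}_{bs})$.*

*Proof.* (i) The set $\mathcal G$ is convex, and bounded sets of $L^2$ are weakly precompact.

(ii) This is the chain rule for cylinder functions, and it passes to the closure by dominated convergence. For maxima use $\Phi(a,b)=\varepsilon\log(e^{a/\varepsilon}+e^{b/\varepsilon})$ with $\varepsilon\to0$.

(iii) The relaxation of a quadratic form is quadratic. For $f,g\in\mathcal D$, apply $\int\Gamma\ge\int\Gamma_\sigma$ to $N^{-1}g\cos Nf$ and $N^{-1}g\sin Nf$, add, and let $N\to\infty$. This gives $\int g^2\Gamma(f)\ge\int g^2\Gamma_\sigma(f)$. Since $\mathcal D$ is dense in $L^2(\sigma)$ by (B), we get $\Gamma\ge\Gamma_\sigma$ a.e. This is one inclusion.

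Conversely, let $f\in\mathrm{Lip}_{bs}$, and take $f_n\in\mathcal D$ with $f_n\to f$ in $L^2$ and $\int\Gamma(f_n)\to\mathsf{Ch}_\sigma(f)$. Then $f_n\to f$ strongly in the Hilbert space $\operatorname{dom}\mathsf{Ch}_\sigma$, and $\int(\Gamma-\Gamma_\sigma)(f_n)\to0$. Compose $f_n$ with smooth contractions that vanish near $0$ and whose derivatives tend to $1$ off $0$. By a diagonal argument we may then assume that $f_n\to f$ in $L^1(\sigma)$ as well.

Doing this for each component of $\mathbf f$, we have $\Gamma(f_{n,j},f_{n,l})\to\Gamma_\sigma(f_j,f_l)$ in $L^1(\sigma)$. Since $\|f^\star\|_{L^1(\mu)}\le\|f\|_{L^1(\sigma)}$, it follows that $F(\mathbf f_n^\star)\to F(\mathbf f^\star)$ in $L^2(\mu)$, and that the lifted square fields converge in $L^1(\mu)$. ∎

## 3. Geometric structure

A *matching* of $\gamma$ and $\eta$ is a pair of labelings $\gamma=\sum_i\delta_{x_i}$, $\eta=\sum_i\delta_{y_i}$ by one index set. Its *cost* is $(\sum_i\mathsf d(x_i,y_i)^2)^{1/2}$. The infimum of the costs is the complete extended distance $\mathsf d_\Upsilon(\gamma,\eta)$; see [DS1, §4.2].

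Fix $\gamma$ and $r$. Set $h=(r-\mathsf d(\cdot,o))_+$, and let $x_1,\dots,x_k$ be the atoms of $\gamma$ in $B_r$. For $\eta=\sum_l\delta_{y_l}$, a *partial matching* $M$ is a set of pairs $(i,l)$ using each index at most once. Set
$$c(M)=\sum_{(i,l)\in M}\mathsf d(x_i,y_l)^2+\sum_{i\text{ unmatched}}h(x_i)^2+\sum_{l\text{ unmatched}}h(y_l)^2,\qquad\rho_{\gamma,r}(\eta)^2=\min_Mc(M).$$
Since $h$ is $1$-Lipschitz, the minimum is attained by an $M$ using only atoms in $B_r$.

**Lemma 3.1.** *The functions $\rho_{\gamma,r}$ are $1$-Lipschitz and $\tau$-continuous, and they generate $\tau$. Moreover, $\rho_{\gamma,r}(\gamma)=0$ and $\sup_r\rho_{\gamma,r}(\eta)=\mathsf d_\Upsilon(\gamma,\eta)$.*

*Proof.* For fixed $M$, the number $c(M)^{1/2}$ is the $\ell^2$-norm of a vector with one entry for each $y_l$, which is $1$-Lipschitz in $y_l$, and some constant entries. This gives the Lipschitz bound. If $\eta_n\to\eta$ vaguely and $\eta$ does not charge the sphere of radius $r'>r$, then the restrictions to $B_{r'}$ converge in $\mathsf d_\Upsilon$. This gives continuity.

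If $\rho_{\gamma,r}(\eta)\le C$, an optimal $M$ matches every atom of $\gamma$ or $\eta$ in $B_{r-C}$, to an atom at distance at most $C$. Hence, if $\rho_{\gamma,r}(\eta_n)\to0$ for every $r$, then $f^\star\eta_n\to f^\star\gamma$ for every $f\in\mathrm{Lip}_{bs}$.

Finally, suppose $\rho_{\gamma,r}(\eta)\le C$ for all $r$. Each atom has finitely many possible partners, so a diagonal argument gives a matching of $\gamma$ and $\eta$ of cost at most $C$. ∎

Thus $(\Upsilon,\tau,\mathsf d_\Upsilon,\mu)$ is a complete extended metric-topological measure space in the sense of [Sa]. For bounded $\tau$-continuous Lipschitz $u$, let $\operatorname{lip}u(\gamma)$ be the infimum of the Lipschitz constants of $u$ on $\tau$-neighborhoods of $\gamma$. The Cheeger energy $\mathsf{Ch}_\mu(u)=\int|Du|^2d\mu$ is the relaxation of $\int(\operatorname{lip}u)^2d\mu$. It is the one used in [DS1], see Prop. 4.20 there.

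We use two facts from [Sa, §§5, 10, 11]. First, (S2) holds on $\Upsilon$. Second, $\{(u,G):G\ge|Du|\}$ is the $L^2\times L^2$-closure of $\{(u,G):G\ge\operatorname{lip}u\}$.

**Lemma 3.2.** *Every $\ell$-Lipschitz curve $(\gamma_t)_{t\in[0,1]}$ in $\Upsilon$ can be written as $\gamma_t=\sum_i\delta_{x_t^i}$, with Lipschitz curves $x^i$ satisfying $\sum_i|\dot x^i_t|^2\le\ell^2$ a.e.*

*Proof.* Label $\gamma_0$. Transport the labels along the dyadic grid of order $n$, by matchings of cost at most $(\ell+1/n)2^{-n}$. At a fixed dyadic time each label has finitely many possible atoms, and each atom has finitely many possible labels. A diagonal argument gives labelings at all dyadic times with
$$\sum_i\mathsf d(x_s^i,x_t^i)^2\le\ell^2|t-s|^2 .$$
Extend them by continuity, and apply Fatou's lemma. ∎

## 4. Interplay between the two structures

### 4.1. The Rademacher property

In §§4.1–4.2 we take $(\Gamma,\mathcal D)=(\Gamma_\sigma,\mathrm{Lip}_{bs})$, as Lemma 2.3(iii) allows. Let $\mathcal T$ be the set of $T\in C_b^\infty(\mathbb R)$ with $T(0)=0$ and $2\sqrt s\,|T'(s)|\le1$ for $s\ge0$. Note that $\sup_{T\in\mathcal T}T(s)=\sqrt s$ for $s\geq0$.

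**Lemma 4.1.** *For $\rho=\rho_{\gamma,r}$ and $T\in\mathcal T$, we have $(T(\rho^2),1)\in\mathcal G$.*

*Proof.* Choose $\theta,\theta_1\in\mathrm{Lip}_{bs}$ with values in $[0,1]$, such that $\theta=1$ on $B_r$ and $\theta_1=1$ on $\operatorname{supp}\theta$. For $\beta\ge1$ set
$$Z(\eta)=\sum_Me^{-\beta c(M)}\prod_{(i,l)\in M}\theta(y_l),\qquad S_\beta=-\beta^{-1}\log Z .$$
With $w_i=\theta\exp\big(\beta(h(x_i)^2+h^2-\mathsf d(x_i,\cdot)^2)\big)\in\mathrm{Lip}_{bs}$, we have
$$Z=e^{-\beta\sum_ih(x_i)^2-\beta(h^2)^\star}P,\qquad P(\eta)=\sum_M\prod_{(i,l)\in M}w_i(y_l)\ge1 .$$
Now $P(\eta)$ is the sum of the coefficients of $\prod_l(1+\sum_it_iw_i(y_l))$ in $\mathbb R[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$. Write this product as the exponential of a sum of logarithms; both series terminate. This shows that $P$ is a polynomial in the functions $(\prod_{i\in J}w_i)^\star$, with $\emptyset\ne J\subset\{1,\dots,k\}$.

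Fix $\kappa\in C_c^\infty(-1,1)$ with $0\le\kappa\le1=\kappa(0)$. By the above,
$$u_{n,\beta}=\kappa(\theta_1^\star/n)\,T(S_\beta)$$
is a cylinder function.

On $\{\theta_1^\star\le n\}$, at most $N=(n+1)^k$ partial matchings contribute to $Z$. Hence
$$\rho^2-\beta^{-1}\log N\le S_\beta\le\rho^2 .$$
Let $p(M)$ be the term of $M$ in $Z$, divided by $Z$. Let $a_l(M)=\mathsf d(x_i,y_l)$ if $(i,l)\in M$, and $a_l(M)=h(y_l)$ if $l$ is unmatched. Then $\sum_la_l(M)^2\le c(M)$.

By the chain rule, the gradient of $S_\beta$ in the variable $y_l$ has norm at most
$$2\sum_Mp(M)a_l(M)+\frac{\operatorname{Lip}\theta}{\beta}\sum_{M\text{ matches }l}\frac{e^{-\beta c(M)}}Z .$$
We have $p(M)\le e^{-\beta c(M)}/Z\le e^{-\beta(c(M)-\rho^2)}$, and $\sqrt s\,e^{-\beta s}\le\beta^{-1/2}$ for $s\geq0$. Minkowski's inequality therefore gives, on $\{\theta_1^\star\le n\}$,
$$\Gamma^\Upsilon(S_\beta)^{1/2}\le2\sum_Mp(M)\,c(M)^{1/2}+\frac{kN\operatorname{Lip}\theta}\beta\le2\rho+C_n\beta^{-1/2}.$$
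Letting $\beta\to\infty$, we find
$$\Big(\kappa(\theta_1^\star/n)\,T(\rho^2),\ 1+Cn^{-1}\big(\Gamma(\theta_1)^\star\big)^{1/2}\Big)\in\mathcal G,$$
with $C$ independent of $n$. Now let $n\to\infty$. ∎

**Proposition 4.2** (Rademacher). *Let $U\subset\Upsilon$ be Borel, and let $u\colon U\to\mathbb R$ be bounded, Borel and $L$-Lipschitz, $L>0$. Then there is a bounded $v$ with $(v,L)\in\mathcal G$ and $v=u$ a.e. on $U$.*

*Proof.* Assume $L=1$. By Lusin's theorem there are increasing compact sets $K_n\subset U$, exhausting $U$ up to a null set, on which $u$ is continuous.

The bounded continuous $v$ with $(v,1)\in\mathcal G$ form a lattice. It contains the functions $a+bT(\rho_{\gamma,r}^2)$ with $|b|\le1$. By Lemma 3.1, these approximate $u$ at any two points of $U$. The Kakutani–Stone theorem thus gives $v_n$ in the lattice with $|v_n-u|\le1/n$ on $K_n$. Truncate at $\pm\sup|u|$, and take a weak limit point. ∎

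### 4.2. Identification of forms

**Theorem 4.3** (Identification). *Let $\mu$ be any Borel probability measure on $\Upsilon$ whose intensity is finite on bounded sets and satisfies (B). Then*
$$\mathcal G=\{(u,G):u\in\operatorname{dom}\mathsf{Ch}_\mu,\ G\ge|Du|\}.$$
*In particular, $\mathsf{Ch}_\mu$ is the relaxation of $\mathcal E$, and it is quadratic. If $\mathcal E$ is closable, its closure is $\mathsf{Ch}_\mu$, with square field $|Du|^2$.*

*Proof.* *The inclusion $\supset$.* Let $u$ be bounded, $\tau$-continuous and $L$-Lipschitz. It suffices to prove that $(u,\operatorname{lip}u)\in\mathcal G$. By Proposition 4.2, $(u,L)\in\mathcal G$.

Suppose that $(u,G)\in\mathcal G$, and that $u$ is $L'$-Lipschitz on a set $U=\{\mathbf f^\star\in O\}$ with $O\subset\mathbb R^k$ open. Take a bounded $v$ with $(v,L')\in\mathcal G$ and $v=u$ a.e. on $U$. Let $\chi=F(\mathbf f^\star)$, with $F\in C_c^\infty(O)$ and $0\le F\le1$. Then
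$$u=\chi v+(1-\chi)u,\qquad|v-u|\,\Gamma^\Upsilon(\chi)^{1/2}=0\quad\text{a.e.}$$
So Lemma 2.3(ii) gives $(u,\chi L'+(1-\chi)G)\in\mathcal G$. Letting $\chi\uparrow\mathbf 1_U$, we see that $G$ may be replaced by $L'$ on $U$.

Countably many such sets $U$ form a base of $\tau$. Enumerate the pairs $(U_j,L_j)$ with $U_j$ in this base, $0<L_j\le L$ rational, and $u$ being $L_j$-Lipschitz on $U_j$. Perform the first $N$ replacements in decreasing order of $L_j$. This gives $(u,G_N)\in\mathcal G$ for
$$G_N(\gamma)=L\wedge\min\{L_j:j\le N,\ \gamma\in U_j\}.$$
Finally, $G_N\downarrow\operatorname{lip}u$.

*The inclusion $\subset$.* It suffices to prove $|Du|^2\le\Gamma^\Upsilon(u)$ for $u=F(\mathbf f^\star)$. Choose an everywhere non-negative definite Borel version $\mathbf A$ of the matrix $(\Gamma(f_j,f_l))$. Let $\varrho$ be given by Lemma 2.1 for the functions $a\cdot\mathbf f$ with $a\in\mathbb Q^k$, and set $G_0=((\varrho^2)^\star)^{1/2}\in L^2(\mu)$.

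Let $(\gamma_t)$ have constant speed $\ell$, with $\int G_0(\gamma_t)\,dt<\infty$. The curves $x^i$ of Lemma 3.2 then satisfy $\int_{x^i}\varrho<\infty$. Hence, for a.e. $t$,
$$\big|\tfrac d{dt}\,a\cdot\mathbf f(x^i_t)\big|\le(a^{\mathsf T}\mathbf A(x_t^i)a)^{1/2}\,|\dot x_t^i|$$
for all rational $a$, and therefore for all real $a$. Only finitely many $x^i$ meet the support of $\mathbf f$, so $t\mapsto u(\gamma_t)$ is Lipschitz. Taking $a=\nabla F(\mathbf f^\star\gamma_t)$ and using the Cauchy–Schwarz inequality,
$$\big|\tfrac d{dt}u(\gamma_t)\big|\le\ell\,\Gamma^\Upsilon(u)(\gamma_t)^{1/2}.$$
We conclude by (S2).

The remaining assertions follow from Lemma 2.3(i), since the closure of a closable form is its relaxation. ∎

**Remark 4.4** (Comparison with [DS1]). For the core $\mathrm{Lip}_{bs}$, Example 2.2(b) shows that only the case $n=1$ of the tensorization hypothesis is needed. The absolute continuity hypothesis is needed only for the intensity. By Example 2.2(c), the square field need not be the squared slope at all. For other cores, (B) has to be checked on $X$.

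### 4.3. Finite moves and identification of distances

We consider the following *Sobolev-to-Lipschitz* properties.

- $(\mathsf{SL})_X$: every $f\in\operatorname{dom}\mathsf{Ch}_{\mathsf m}$ with $|Df|_{\mathsf m}\le1$ has a $1$-Lipschitz version.
- $(\mathsf{SL})_\mu$: every $u\in\operatorname{dom}\mathsf{Ch}_\mu$ with $|Du|\le1$ is $1$-Lipschitz on a $\mu$-conull set.

By McShane's extension, the latter amounts to having a $\mu$-measurable $1$-Lipschitz version. By truncation, it suffices to check it for bounded $u$.

For $\mathbf x\in X^n$ write $\delta_{\mathbf x}=\sum_i\delta_{x_i}$, and endow $X^n$ with the $\ell^2$-product distance $\mathsf d_n$. We say that $\xi+\delta_{\mathbf x}$ and $\xi+\delta_{\mathbf y}$ differ by a *finite move* of cost $\mathsf d_n(\mathbf x,\mathbf y)$. A function $u$ is *finitely Lipschitz* if there is a conull set on which every finite move changes $u$ by at most its cost.

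Let $\mathsf m$ be an atomless measure of full support, finite on bounded sets, with $\mathsf{Ch}_{\mathsf m}$ quadratic.

**Definition 4.5.** The measure $\mu$ is *non-degenerate* if $\sigma\le C_r\mathsf m$ on each $B_r$ and, for each $n$, there are a finite measure $\nu_n$ on $\Upsilon$ and a Borel function $w_n$ such that
$$\int\sum^{\ne}_{x_1,\dots,x_n\in\gamma}F(\mathbf x,\gamma-\delta_{\mathbf x})\,d\mu(\gamma)=\iint F\,w_n\,d\mathsf m^{\otimes n}\,d\nu_n\qquad(F\ge0).\tag{4.1}$$
We further require, for every $r$, that $\operatorname{ess\,inf}_{B_r^n}w_n(\cdot,\xi)>0$ for $\nu_n$-a.e. $\xi$, and that $\nu_n\{\xi(B_r)=0\}>0$.

Let $\pi_{s\mathsf m}$ be the Poisson measure of intensity $s\mathsf m$. A *mixed Poisson measure* is $\int\pi_{s\mathsf m}\,d\lambda(s)$, with $0<\int s\,d\lambda<\infty$. It is non-degenerate by Mecke's formula: take $\nu_n=\int_{s>0}\pi_{s\mathsf m}\,d\lambda$, and for $w_n$ the conditional expectation of $s^n$ given $\xi$.

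**Lemma 4.6.** *Assume $(\mathsf{SL})_X$. Let $0\le\varrho\in L^2(\mathsf m)$ be Borel, $x,y\in X$ and $\varepsilon>0$. There is a curve $\alpha$ from $B_\varepsilon(x)$ to $B_\varepsilon(y)$, of length at most $\mathsf d(x,y)+\varepsilon$, with $\int_\alpha\varrho<\infty$.*

*Proof.* Let $\psi(z)$ be the infimal length of the curves from $B_\varepsilon(x)$ to $z$ with $\int_\alpha\varrho<\infty$. Its strict sublevel sets are analytic, so $\psi$ is measurable.

For $C>\mathsf d(x,y)+\varepsilon$, the function $f=(C-\psi)_+$ has bounded support. It is $1$-Lipschitz in arc length along every curve with $\int_\alpha\varrho<\infty$. By (S2) and $(\mathsf{SL})_X$ it has a $1$-Lipschitz version, which equals $C$ at $x$. Thus $\psi<\mathsf d(x,y)+\varepsilon$ a.e. on $B_\varepsilon(y)$. ∎

**Proposition 4.7.** *Assume $(\mathsf{SL})_X$, and let $\mu$ be non-degenerate. Let $u\in\operatorname{dom}\mathsf{Ch}_\mu$ be bounded, with $|Du|\le1$. Then, for each $n$ and $\nu_n$-a.e. $\xi$, the section $v(\mathbf x)=u(\xi+\delta_{\mathbf x})$ has a $1$-Lipschitz version on $X^n$. Consequently, $u$ is finitely Lipschitz.*

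*Proof.* By Theorem 4.3 and Example 2.2(c), there are cylinder functions $u_j$ and functions $G_j\ge\Gamma_{\mathsf m}^\Upsilon(u_j)^{1/2}$ with
$$\Theta=\sum_j\big(|u_j-u|+|G_j-1|\big)\in L^2(\mu).$$
Apply (4.1) to $F=\mathbf 1_{B_r^n}(\mathbf x)\,\mathbf 1_{\{\xi(B_r)\le k\}}\,\Theta(\xi+\delta_{\mathbf x})^2$. The left-hand side is at most $(k+n)^n\|\Theta\|_2^2$. So, for a.e. $\xi$, the section of $\Theta$ is square-integrable on bounded sets. Fix such a $\xi$, and use the same letters for functions and their sections.

*Step 1: continuity.* Fix all coordinates but one. For almost every choice, $u_j\to v$ and $G_j\to1$ in $L^2$ on bounded sets. So $v$ is locally Sobolev in the free coordinate, with gradient at most $1$. Applying $(\mathsf{SL})_X$ to $(v+\|v\|_\infty)\wedge(r-\mathsf d(\cdot,o))_+$ for large $r$, we see that it is a.e. $1$-Lipschitz in that coordinate.

By Fubini's theorem, $|v(\mathbf x)-v(\mathbf y)|\le\sum_i\mathsf d(x_i,y_i)$ for a.e. pair $(\mathbf x,\mathbf y)$. Hence $v$ has a Lipschitz version $\tilde v$. Redefine $\Theta=\infty$ on $\{v\ne\tilde v\}$.

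*Step 2: the constant.* Let $x_i\ne y_i$ for all $i$, and let $\varepsilon$ be small. All curves below stay in a fixed ball, outside of which we set $\Theta=0$. Let $\varrho$ be given by Lemma 2.1 for the rational combinations of the inner functions of the $u_j$.

Apply Lemma 4.6 to $x_1,y_1$ and the function $\varrho(x)+\|\Theta(x,\cdot)\|_{L^2}$. This gives a unit-speed curve $\alpha^1$. By Minkowski's inequality, $\int_{\alpha^1}\Theta(x,\cdot)\in L^2(\mathsf m^{\otimes(n-1)})$, so we can iterate. We obtain curves $\alpha^i$, of lengths $0<\ell_i\le\mathsf d(x_i,y_i)+\varepsilon$, such that
$$\int_{\alpha^i}\varrho<\infty,\qquad\Theta\circ\boldsymbol\alpha\in L^1\Big(\prod_i[0,\ell_i]\Big),\qquad\boldsymbol\alpha(\mathbf s)=(\alpha^1_{s_1},\dots,\alpha^n_{s_n}).$$
On this Euclidean box, $u_j\circ\boldsymbol\alpha$ is Lipschitz. As in the proof of Theorem 4.3, its gradient is at most $G_j\circ\boldsymbol\alpha$. Moreover, $u_j\circ\boldsymbol\alpha\to\tilde v\circ\boldsymbol\alpha$ and $G_j\circ\boldsymbol\alpha\to1$ in $L^1$. So the continuous function $\tilde v\circ\boldsymbol\alpha$ is $1$-Lipschitz on the box.

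Comparing opposite corners and letting $\varepsilon\to0$ gives $|\tilde v(\mathbf x)-\tilde v(\mathbf y)|\le\mathsf d_n(\mathbf x,\mathbf y)$. The restriction $x_i\neq y_i$ is removed by continuity.

*Step 3: finite moves.* As a limit of averages over balls, $\tilde v$ is jointly Borel in $(\mathbf x,\xi)$. By (4.1), for a.e. $\gamma$ and every decomposition $\gamma=\xi+\delta_{\mathbf x}$, the configuration $\xi$ is as above and $u(\gamma)=\tilde v(\mathbf x,\xi)$. This is the required conull set. ∎

Recall that $\mathsf d_\mu(\gamma,\eta)$ is the supremum of $u(\gamma)-u(\eta)$ over bounded $\tau$-continuous $u\in\operatorname{dom}\mathsf{Ch}_\mu$ with $|Du|\le1$.

**Theorem 4.8.** *If $(\mathsf{SL})_X$ holds and $\mu$ is non-degenerate, then $\mathsf d_\mu=\mathsf d_\Upsilon$.*

*Proof.* Lemmas 3.1 and 4.1 and Theorem 4.3 give $\mathsf d_\mu\ge\mathsf d_\Upsilon$.

Conversely, let $u$ be a competitor, and fix $n$. For each $r$, choose $\xi_r$ as in Proposition 4.7 with $\xi_r(B_r)=0$. The corresponding section is continuous, hence $1$-Lipschitz everywhere. Since $\xi_r\to0$ vaguely, $u$ is $1$-Lipschitz on $n$-point configurations. Apply this to the first $n$ pairs of a matching, and let $n\to\infty$. ∎

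The theorem [DS1, Thm. 5.25] assumes a Sobolev-to-Lipschitz property for all products of balls, but lets conditional densities degenerate on polar sets. For Poisson measures, [DS2] assumes stochastic completeness and a Feller property, which are not needed here.

We now turn to singular interactions on manifolds. We also cover the a priori larger domain $\mathcal F$ in which the conjecture of [RS] is stated. It is the closure of the space of bounded $u$ whose difference quotients, along the flow of each compactly supported smooth field $V$, converge in $L^2$ to $\langle\nabla u,V\rangle$, with $\nabla u$ square-integrable. Statements on $\mathcal F$ are understood under [RS, Assumption 1.1]. Manifolds are complete and connected, and equal to $\mathbb R$ if one-dimensional.

**Proposition 4.9.** *Let $X$ be a manifold. Assume that, for all $r,N$ and conditionally on the exterior of $B_r$, the $N$-particle density on $B_r^N$ either vanishes or is locally bounded above and below off the diagonals. Then every bounded $u\in\operatorname{dom}\mathsf{Ch}_\mu$ or $u\in\mathcal F$ with square field at most $1$ is finitely Lipschitz.*

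*Proof.* Let $O$ be $B_r^N$ minus the diagonals. Convergence in $L^2(\mu)$ implies, along a subsequence, convergence in $L^2_{\rm loc}(O)$ on almost every fiber. For $u\in\operatorname{dom}\mathsf{Ch}_\mu$, Theorem 4.3 with smooth cylinder functions shows that almost every section has a weak gradient of norm at most $1$.

For $\mathcal F$, use countably many fields supported in $B_r$, each equal to a coordinate field near one particle and zero near the others. They identify $\nabla u$ with the weak gradient of the sections, and this identity passes to the closure.

In both cases the sections have locally $1$-Lipschitz versions on $O$. If $\dim X\ge2$, the diagonals have codimension at least $2$, so these versions are $1$-Lipschitz for the length distance of $B_r^N$. If $X=\mathbb R$, they are symmetric and $1$-Lipschitz on each chamber, and ordering the particles does not increase the cost.

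Choose the conull set as in Step 3 above, for all $r\in\mathbb N$. Any finite move is realized by geodesics inside some $B_r$. ∎

The same fiberwise argument shows that $\mathcal E$ is closable for these measures.

### 4.4. The Sobolev-to-Lipschitz property

Write $\operatorname{Hel}(P,Q)=\|\sqrt p-\sqrt q\|_2$ for the Hellinger distance. Samples of $P$ and $Q$ can be coupled to differ with probability $\operatorname{TV}(P,Q)\le\operatorname{Hel}(P,Q)$. If two sequences are sampled step by step, and the $j$-th kernels satisfy $\operatorname{Hel}^2\le\varepsilon_j$ after every past, then the joint laws satisfy $\operatorname{Hel}^2\le\sum_j\varepsilon_j$.

**Lemma 4.10** (Resampling criterion). *Let $K_j$ be $\mu$-preserving Markov kernels on $\Upsilon$ which leave configurations unchanged on $B_j$. Assume the following for all $\gamma,\eta$ in a conull set and every matching of finite cost $D$. The laws $K_j(\gamma,\cdot)$ and $K_j(\eta,\cdot)$ can be coupled so that, with probability tending to $1$, the outputs differ by a finite move of cost at most $D$. Then every bounded finitely Lipschitz $u$ is $1$-Lipschitz on a conull set.*

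*Proof.* The operator $K_j$ is an $L^1(\mu)$-contraction, and fixes the functions of $\gamma|_{B_j}$. So $K_ju\to u$ in $L^1$, and a.e. along a subsequence.

For a.e. $\gamma$, all the $K_j(\gamma,\cdot)$ are concentrated on the set where $u$ is finitely Lipschitz. For two such configurations, $|K_ju(\gamma)-K_ju(\eta)|\le D+o(1)$. Pass to the limit, and take the infimum over matchings. ∎

#### 4.4.1. Mixed Poisson measures

**Theorem 4.11.** *Let $\mathsf m$ be as in §4.3, and let $\mu$ be a mixed Poisson measure. Then*
$$(\mathsf{SL})_\mu\iff(\mathsf{SL})_X .$$
*On every complete manifold with a smooth positive weight, the Sobolev-to-Lipschitz property also holds in $\mathcal F$.*

*Proof.* By Propositions 4.7 and 4.9, for the implication $\Leftarrow$ and the last assertion it suffices to pass from finite to infinite moves. If $\mathsf m(X)<\infty$, configurations are a.s. finite and there is nothing to do. Otherwise, set
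$$\theta_j=\tfrac\pi2\wedge j^{-1}(\mathsf d(\cdot,o)-j)_+,\qquad\chi_j=\cos^2\theta_j .$$
Along a subsequence, $\chi_j^\star\gamma/\int\chi_j\,d\mathsf m$ converges a.s. to a limit $s(\gamma)$, which equals $s$ under $\pi_{s\mathsf m}$. If $\gamma,\eta$ have a matching of cost $D<\infty$, then $|(\chi_j^\star\gamma)^{1/2}-(\chi_j^\star\eta)^{1/2}|\le D/j$. Hence $s(\gamma)=s(\eta)$.

Let $K_j$ keep each atom $x$ independently with probability $\chi_j(x)$, and add an independent Poisson configuration of intensity $s(\gamma)(1-\chi_j)\mathsf m$. This preserves $\mu$. For matched $\gamma$ and $\eta$, the laws of the finite sets of retained indices satisfy
$$\operatorname{Hel}^2\le\sum_i|\theta_j(x_i)-\theta_j(y_i)|^2\le D^2/j^2 .$$
Couple these sets optimally, and add the same Poisson configuration to both. Lemma 4.10 now applies.

Conversely, assume $(\mathsf{SL})_\mu$, and let $|Df|_{\mathsf m}\le1$. Replacing $f$ by $(f+C)_+\wedge(r-\mathsf d(\cdot,o))_+$, we may assume that $f\ge0$ is bounded and supported in $B_{r+1}$. For $T\in\mathcal T$, set $u=T((f^2)^\star)$. Approximate $f^2$ by functions in $\mathrm{Lip}_{bs}$, as in Lemma 2.3(iii). This gives $u\in\operatorname{dom}\mathsf{Ch}_\mu$ and
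$$|Du|^2\le4\,T'\big((f^2)^\star\big)^2\,(f^2)^\star\le1 .$$
So $u$ is $1$-Lipschitz on a conull set $\Omega$. By (4.1), there is $\xi$ with $\xi(B_{r+1})=0$ and $\xi+\delta_x\in\Omega$ for a.e. $x$. Then $T(f(x)^2)=u(\xi+\delta_x)$ is a.e. $1$-Lipschitz in $x$. Let $T(s)\to\sqrt s$. ∎

#### 4.4.2. Ruelle measures

Let $X=\mathbb R^d$, and let $\phi$ be an even pair potential, locally bounded off the origin. Write $H(\omega)$ for the sum of $\phi$ over the pairs in $\omega$, and $W(\omega,\zeta)=\sum_{w\in\omega,\,v\in\zeta}\phi(w-v)$. Set $Q_c=c+[0,1)^d$ for $c\in\mathbb Z^d$.

**Assumption (R).**

(a) $H(\omega)\ge\sum_c\big(A_0\,\omega(Q_c)^2-B_0\,\omega(Q_c)\big)$ for finite $\omega$, with $A_0>0$.

(b) $g=e^{-\phi/2}\in W^{1,2}_{\rm loc}(\mathbb R^d)$.

(c) For large $|x|$, $\phi$ is $C^1$ and $|\phi(x)|+|x|\,|\nabla\phi(x)|\le C|x|^{1-q}$, with $q>\max\{d+1,3d/2\}$.

(d) $\mu$ is a tempered grand-canonical Gibbs measure for $\phi$, with activity $z>0$.

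We use two consequences of (d). The first is the Georgii–Nguyen–Zessin formula [NZ], which is (4.1) with $\nu_n=\mu$ and $w_n=z^ne^{-H(\delta_{\mathbf x})-W(\delta_{\mathbf x},\xi)}$. The second is Ruelle's estimate [Ru, Cor. 5.3], which gives, for some $a_0>0$,
$$\sup_c\int e^{a_0\gamma(Q_c)^2}d\mu<\infty.\tag{4.2}$$

**Remark 4.12.** Assumption (R) covers all the Ruelle measures of [RS, Prop. 2.1]. Their potentials have compact support, $e^{-\phi}$ is weakly differentiable, and $\int|\nabla\phi|^2e^{-\phi}<\infty$. This gives (b): the origin is polar for $d\ge2$, and $g$ is continuous for $d=1$. The Lennard-Jones potential in $\mathbb R^3$ is covered with $q=7$. Uniqueness of the Gibbs measure is not assumed.

Set $\varkappa(x)=(1+|x|)^{1-q}$, which is integrable. By (a) and (c), $\phi\ge-C\varkappa$. Define
$$n_c(\zeta)=\sum_{v\in\zeta}\varkappa(v-c),\qquad\chi_c(x)=\mathbf 1_{c+[-1,1]^d}(x)\prod_{l=1}^d\cos^2\tfrac\pi2(x_l-c_l).$$
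Then $\sum_c\chi_c=1$, and $x\mapsto(\sqrt{\chi_c(x)})_c\in\ell^2$ is Lipschitz.

Let $\lambda_c=\sum_n\frac1{n!}(z\chi_c\,dx)^{\otimes n}$, a measure of mass $e^z$ on finite configurations. If $n_c(\zeta)<\infty$, let $P_{c,\zeta}$ be the probability measure proportional to $e^{-H(\omega)-W(\omega,\zeta)}\lambda_c(d\omega)$.

**Lemma 4.13.** *Let $\zeta=\sum\delta_{x_i}$ and $\zeta'=\sum\delta_{y_i}$, with $|x_i-y_i|\le D$ and $n_c(\zeta)<\infty$. Then*
$$\operatorname{Hel}(P_{c,\zeta},P_{c,\zeta'})^2\le e^{C_D(1+n_c(\zeta))}\sum_i\varkappa(x_i-c)\,|x_i-y_i|^2 .$$

*Proof.* Write $|\omega|$ for the number of atoms. By (a), for $\lambda_c$-a.e. $\omega$,
$$H(\omega)+W(\omega,\zeta)\ge A_1|\omega|^2-C(1+n_c(\zeta))|\omega|,\qquad A_1>0 .$$
For $s>0$, this exceeds $s|\omega|$ as soon as $|\omega|\ge C_s(1+n_c(\zeta))$. The normalizing constant of $P_{c,\zeta}$ is at least $1$. Treating large and small $|\omega|$ separately, we get
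$$\int e^{s|\omega|}\,dP_{c,\zeta}\le e^{C_s(1+n_c(\zeta))}.\tag{4.3}$$

Now move one particle along $x_t=x+t(y-x)$, keeping the others, $\zeta_0$, fixed. Set $\zeta_t=\zeta_0+\delta_{x_t}$ and
$$\psi_t(\omega)=e^{-H(\omega)/2-W(\omega,\zeta_0)/2}\prod_{w\in\omega}g(w-x_t).$$
By (a) and (b), $t\mapsto\psi_t$ is $C^1$ with values in $L^2(\lambda_c)$. The square root of the density of $P_{c,\zeta_t}$ is $\psi_t/\|\psi_t\|$, and its speed is at most $\|\dot\psi_t\|/\|\psi_t\|$. The Cauchy–Schwarz inequality and Mecke's formula for $\lambda_c$ give
$$\frac{\|\dot\psi_t\|^2}{\|\psi_t\|^2}\le|x-y|^2\iint(|\omega|+1)\,|\nabla g(w-x_t)|^2\,e^{-W(\delta_w,\,\omega+\zeta_0)}\,z\chi_c(w)\,dw\,dP_{c,\zeta_t}(\omega).$$
The exponential is at most $e^{C(|\omega|+n_c(\zeta_0))}$. By (b) and (c), $\int|\nabla g(w-x_t)|^2\chi_c(w)\,dw\le C\varkappa(x_t-c)^2$. Displacements of size at most $D$ change $\varkappa$ by a factor at most $(1+D)^{q-1}$. Using (4.3), we conclude that moving the $i$-th particle costs at most
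$$e^{C_D(1+n_c(\zeta))}\,\varkappa(x_i-c)\,|x_i-y_i|$$
in Hellinger distance.

Move the particles one at a time. The effect of the remaining ones on $W(\delta_w,\cdot)$ tends to zero, uniformly for $w\in\operatorname{supp}\chi_c$. So the total distance is at most the sum of these costs. Square the sum, apply Cauchy–Schwarz, and absorb the factor $n_c(\zeta)$ into the exponential. ∎

**Theorem 4.14.** *Under Assumption (R), $(\mathsf{SL})_\mu$ holds. The Sobolev-to-Lipschitz property also holds in $\mathcal F$.*

*Proof.* Proposition 4.9 applies, so it suffices to construct the kernels of Lemma 4.10. Since $q>3d/2$, we can fix $b$ with $\frac d{2(q-d)}<b<1$.

*Step 1: the kernels.* For a large integer $R$, set $L=\lfloor R^b\rfloor$ and $J=\lfloor R/L\rfloor$. For $1\le j\le J$, let $r=R+(j-1)L$ and
$$A_j=\{c\in\mathbb Z^d:r<|c|_\infty\le r+L\}.$$
Color the particles independently. A particle at $x$ gets

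- the color $c\in A_j$ with probability $\chi_c(x)$;
- the color *in* with probability $\sum_{|c|_\infty\le r}\chi_c(x)$;
- the color *out* otherwise.

Fix a set of colors not containing *out*, with total probability $\chi(x)$. Let $\omega$ be the particles with these colors, and $\zeta$ the others. By (4.1), their joint law is
$$e^{-H(\omega)-W(\omega,\zeta)}\,\Big(\sum_n\tfrac1{n!}(z\chi\,dx)^{\otimes n}\Big)(d\omega)\,\nu(d\zeta),$$
where $\nu$ is the colored law restricted to $\{\omega=0\}$. This has two consequences.

- Given the other particles $\zeta$, the particles of color $c$ have law $P_{c,\zeta}$.
- Given the particles $\omega$ not colored *out*, the *out* particles have law proportional to $e^{-W(\omega,\zeta)}\nu(d\zeta)$, with $\nu$ independent of $\omega$.

The kernel $K_R$ chooses $j$ uniformly and colors the particles. It then resamples each color of $A_j$ in turn from its conditional law, resamples *out*, and forgets the colors. Each step preserves the colored law. So $K_R$ preserves $\mu$ and is well defined at a.e. $\gamma$. It changes nothing in $B_R$.

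*Step 2: good configurations.* Call $\zeta$ *good* if $\zeta(Q_c)\le\log^{2/3}(R+|c|)$ for all $c$. By (4.2), the $\mu$-probability of not being good decays faster than any power of $R$.

Let $e_R(\gamma)$ be the probability that the procedure started at $\gamma$ visits a configuration that is not good, $\gamma$ included. There are $O(R^d)$ steps, so $\sum_R\int e_R\,d\mu<\infty$. Hence $e_R\to0$ a.e.

For good $\zeta$ and $|c|_\infty\le2R$ we have $n_c(\zeta)\le C\log^{2/3}R$. The exponential factor in Lemma 4.13 is then $R^{o(1)}$.

*Step 3: the coupling.* Let $\gamma=\sum\delta_{x_i}$ and $\eta=\sum\delta_{y_i}$ be matched at cost $D<\infty$, with $e_R(\gamma),e_R(\eta)\to0$. Constants may now depend on $D$. Set
$$m_j=\sum_{c\in A_j}\sum_i\varkappa(x_i-c)\,|x_i-y_i|^2 .$$
The sets $A_j$ are disjoint, so $\sum_jm_j\le C$. Therefore
$$\frac1J\sum_jm_j^{1/2}\le CR^{-(1-b)/2}.\tag{4.4}$$
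Use the same $j$ for both configurations, and couple optimally at each of the following three stages. After a failure, continue independently.

*Colors.* If $x_i$ is at $\ell^\infty$-distance more than $D+1$ from $A_j$, then $x_i$ and $y_i$ surely get the same color. Every other pair contributes at most $C|x_i-y_i|^2$ to the squared Hellinger distance. So all matched particles get equal colors, except with probability $Cm_j^{1/2}$.

*The layer.* Given equal colors, let $P$ and $Q$ be the laws of the sequence of new configurations $(\omega_c)_{c\in A_j}$, starting from $\gamma$ and $\eta$ respectively. After a common past, the two conditioning configurations differ only by some of the original displacements $x_i\to y_i$.

Let $Q'$ use the kernels of $Q$ as long as the configurations built from $\gamma$ and the past have been good, and those of $P$ afterwards. Lemma 4.13 gives $\operatorname{Hel}(P,Q')^2\le R^{o(1)}m_j$. Moreover, $Q'=Q$ on the sequences along which all these configurations are good. Hence
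$$\operatorname{TV}(P,Q)\le R^{o(1)}m_j^{1/2}+P(\text{some configuration is not good}).$$

*The exterior.* Suppose both stages succeeded and $\gamma$ is good. Let $I$ be the set of indices colored *in*, so that $|I|\le CR^d\log R$. The two conditional laws $P_1,P_2$ of the *out* particles have density ratio proportional to $e^{-\Delta(\zeta)}$, where
$$\Delta(\zeta)=\sum_{i\in I}\sum_{v\in\zeta}\big(\phi(y_i-v)-\phi(x_i-v)\big).$$
The segments $[x_i,y_i]$, $i\in I$, lie in $[-r-1,r+1]^d$, whereas $|v|_\infty\ge r+L$. So, for good $\zeta$, assumption (c) gives
$$|\Delta(\zeta)|\le CL^{d-q}\log R\,\sum_{i\in I}|x_i-y_i|\le CR^{d/2}L^{d-q}\log^2R=:\varepsilon_R .$$
By the choice of $b$, $\varepsilon_R\to0$.

According as the proportionality constant is at least or at most $1$, on good $\zeta$ we have $P_2\ge e^{-\varepsilon_R}P_1$ or $P_1\ge e^{-\varepsilon_R}P_2$. Thus
$$\operatorname{TV}(P_1,P_2)\le\varepsilon_R+P_1(\text{not good})+P_2(\text{not good}).$$

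*Conclusion.* Average over $j$ and over the previous stages, and use (4.4). The total probability of failure is at most
$$R^{o(1)-(1-b)/2}+\varepsilon_R+C\big(e_R(\gamma)+e_R(\eta)\big)\longrightarrow0 .$$
On success, the outputs are $\xi+\sum_{i\in I}\delta_{x_i}$ and $\xi+\sum_{i\in I}\delta_{y_i}$ with the same $\xi$. They differ by a finite move of cost at most $D$, and Lemma 4.10 applies. ∎

## 5. Application: short-time asymptotics

Let $T_t$ be the semigroup of the Dirichlet form $\frac12\mathsf{Ch}_\mu$. In [DS1, Thm. 6.10], one of the two sets in Varadhan's formula must be $\mathsf d_\Upsilon$-open. The Sobolev-to-Lipschitz property removes this restriction.

**Corollary 5.1.** *Assume (B) and $(\mathsf{SL})_\mu$. For all Borel sets $A,A'\subset\Upsilon$ of positive measure,*
$$\lim_{t\downarrow0}\,-2t\log\int_AT_t\mathbf 1_{A'}\,d\mu=\sup_{\mu(\Omega)=1}\mathsf d_\Upsilon(A\cap\Omega,A'\cap\Omega)^2.\tag{5.1}$$
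*In particular, this holds for mixed Poisson measures under $(\mathsf{SL})_X$, and for Gibbs measures under (R).*

*Proof.* By Theorem 4.3, $\mathsf{Ch}_\mu$ is a conservative local Dirichlet form with square field $|Du|^2$. By Hino and Ramírez [HR, Thm. 1.1], the limit is the square of
$$\sup\Big\{\operatorname*{ess\,inf}_{A'}u-\operatorname*{ess\,sup}_Au:\ u\in\operatorname{dom}\mathsf{Ch}_\mu\cap L^\infty,\ |Du|\le1\Big\}.$$
So $(\mathsf{SL})_\mu$ gives the inequality $\le$.

Conversely, let $0<c<\mathsf d_\Upsilon(A\cap\Omega,A'\cap\Omega)$. The function equal to $0$ on $A\cap\Omega$ and to $c$ on $A'\cap\Omega$ is $1$-Lipschitz. Proposition 4.2 extends it to a competitor. ∎

## 6. A counterexample

The two identifications of [DS1] do not imply $(\mathsf{SL})_\mu$, and the conjecture of [RS] cannot hold under their general assumptions.

**Theorem 6.1.** *For every $d\ge1$ there is a non-degenerate $\mu$ on $\Upsilon(\mathbb R^d)$ with the following properties.*

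(i) *It satisfies [RS, Assumption 1.1], the closure of $\mathcal E$ is $\mathsf{Ch}_\mu$, and $\mathsf d_\mu=\mathsf d_\Upsilon$.*

(ii) *There is a set $A$ such that $\mathbf 1_A$ lies in the closure of the cylinder functions and has zero energy, but has no $\mathsf d_\Upsilon$-continuous version.*

*Both $(\mathsf{SL})_\mu$ and (5.1) fail for $\mu$.*

*Proof.* Write $x=(x_1,x')$. Fix a non-zero $\zeta\in C_c^\infty(\mathbb R^{d-1};[0,1])$, with $\zeta=1$ if $d=1$. Set
$$a(x)=\varepsilon\,\frac{\sin(x_1^2)}{\sqrt{1+x_1^2}}\,\zeta(x'),\qquad p=\partial_1a,$$
with $\varepsilon>0$ so small that $|p|\le\frac12$. Then
$$a\in L^2,\qquad\int_{|x_1|\le n}p^2\,dx\asymp n,\qquad|\nabla p|\le C(1+|x_1|).$$
Let $\mu_0$ and $\mu_1$ be the Poisson measures of intensities $dx$ and $(1+p)\,dx$, and set $\mu=\frac12(\mu_0+\mu_1)$.

*An indicator of zero energy.* Fix $\theta\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-1,1]$, and set
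$$f_n=\frac{\theta(x_1/n)\,p}{\int\theta(x_1/n)\,p^2\,dx},\qquad Y_n=f_n^\star-\int f_n\,dx .$$
Then $|f_n|\le C/n$, $|\nabla f_n|\le C$, and $\operatorname{supp}f_n$ has volume $O(n)$. Under $\mu_i$ the mean of $Y_n$ is $i$. The Laplace transform of a Poisson measure gives $\int e^{t(Y_n-i)}d\mu_i\le e^{Ct^2/n}$ for $|t|\le n$. Hence, for each $\delta>0$,
$$\mu_i(|Y_n-i|\ge\delta)\le2e^{-c_\delta n}.$$
So $A=\{Y_n\to1\}$ satisfies $\mu_1(A)=1$ and $\mu_0(A)=0$.

Let $F$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. The cylinder functions $F(Y_n)$ converge to $\mathbf 1_A$ in $L^2(\mu)$, and
$$\mathcal E(F(Y_n))\le C\,\big\|(|\nabla f_n|^2)^\star\big\|_{L^2(\mu)}\,\mu\big(\tfrac14\le Y_n\le\tfrac34\big)^{1/2}\le Cne^{-cn}\to0 .$$

*No continuous version.* The diffeomorphism $x\mapsto x+a(x)e_1$ pushes $(1+p)\,dx$ to $dx$. For large integers $R$,
$$\Phi_R(x)=x+(1-\theta(x_1/R))\,a(x)\,e_1$$
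is also a diffeomorphism, and agrees with the former outside a compact set. Hence $\Phi_R$ maps $\mu_1$ to a Poisson measure equivalent to $\mu_0$.

Let $\Omega$ be $\mu$-conull. For $\mu_1$-a.e. $\gamma$, we have $\gamma\in A\cap\Omega$ and $\Phi_R\gamma\in\Omega\setminus A$ for all large $R$. Since $(a^2)^\star\gamma<\infty$ a.s., we also have
$$\mathsf d_\Upsilon(\gamma,\Phi_R\gamma)^2\le\sum_{x\in\gamma,\ |x_1|\ge R}a(x)^2\longrightarrow0 .$$
Thus $\mathbf 1_A$ is discontinuous on every conull set, which proves (ii). For the pair $A,A^c$, the right-hand side of (5.1) is $0$. The left-hand side is $+\infty$, because $T_t\mathbf 1_A=\mathbf 1_A$.

*Proof of (i).* Both $\mu_i$ satisfy Assumption 1.1, by [RS, Example 1.2]. The set $A$ separates them and is invariant under finite modifications. So quasi-invariance, integration by parts and (4.1) hold for $\mu$, with densities defined separately on $A$ and $A^c$. The remaining conditions clearly pass to the mixture. In particular $\mathcal E$ is closable, and Theorems 4.3 and 4.8 apply. ∎

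## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below*, Invent. Math. 195 (2014).

[AILP] L. Ambrosio, T. Ikonen, D. Lučić, E. Pasqualetto, *Metric Sobolev spaces I: equivalence of definitions*, arXiv:2404.11190.

[BM] J. van den Berg, C. Maes, *Disagreement percolation in the study of Markov fields*, Ann. Probab. 22 (1994).

[CS] P. Creutz, E. Soultanis, *Maximal metric surfaces and the Sobolev-to-Lipschitz property*, arXiv:1909.10385.

[DS1] L. Dello Schiavo, K. Suzuki, *Configuration spaces over singular spaces I. Dirichlet-form and metric measure geometry*, arXiv:2109.03192.

[DS2] L. Dello Schiavo, K. Suzuki, *Configuration spaces over singular spaces II. Curvature*, arXiv:2205.01379.

[DS3] L. Dello Schiavo, K. Suzuki, *Persistence of Rademacher-type and Sobolev-to-Lipschitz properties*, arXiv:2309.10733.

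[ERS] S. Eriksson-Bique, T. Rajala, E. Soultanis, *Tensorization of quasi-Hilbertian Sobolev spaces*, arXiv:2209.03040.

[FG] A. Figalli, N. Gigli, *A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions*, J. Math. Pures Appl. 94 (2010).

[FSS] M. Fornasier, G. Savaré, G. E. Sodini, *Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces*, arXiv:2209.00974.

[Gi] N. Gigli, *On the differential structure of metric measure spaces and applications*, Mem. Amer. Math. Soc. 236 (2015).

[HR] M. Hino, J. A. Ramírez, *Small-time Gaussian behavior of symmetric diffusion semigroups*, Ann. Probab. 31 (2003).

[Li] S. Lisini, *Characterization of absolutely continuous curves in Wasserstein spaces*, Calc. Var. PDE 28 (2007).

[LP] D. Lučić, E. Pasqualetto, *Infinitesimal Hilbertianity of weighted Riemannian manifolds*, Canad. Math. Bull. 63 (2020).

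[NZ] X. X. Nguyen, H. Zessin, *Integral and differential characterizations of the Gibbs process*, Math. Nachr. 88 (1979).

[RS] M. Röckner, A. Schied, *Rademacher's theorem on configuration spaces and applications*, J. Funct. Anal. 169 (1999).

[Ru] D. Ruelle, *Superstable interactions in classical statistical mechanics*, Comm. Math. Phys. 18 (1970).

[Sa] G. Savaré, *Sobolev spaces in extended metric-measure spaces*, arXiv:1911.04321.

[Su1] K. Suzuki, *On the ergodicity of interacting particle systems under number rigidity*, arXiv:2203.15750.

[Su2] K. Suzuki, *Infinite interacting Brownian motions and EVI gradient flows*, arXiv:2509.06869.
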